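\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\dist}{\operatorname{dist}}

\newtheorem*{theorem}{Theorem}
\newtheorem*{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\begin{document}

\title[The Carleson operator near $L^1$]{A short proof of Lie's decomposition of the Carleson operator near $L^1$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Time-frequency analysis, Carleson's theorem.}

\begin{abstract}
We give a short, self-contained proof of V.~Lie's theorem that the Carleson operator splits into pieces which obey uniform Calder\'on--Zygmund estimates near $L^1$ and whose $L^p$ norms decay geometrically. Both facts come from one estimate, applied first to the input function and then to the output of the adjoint. No orthogonality between trees is needed.
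\end{abstract}

\maketitle

\section{Introduction}

This paper is about the behavior of the Carleson operator near $L^1$. We reprove the main theorem of Lie \cite{L1}, which contains the Carleson--Hunt theorem, using only Plancherel's theorem, Marcinkiewicz interpolation, and the classical bounds for the maximal function and the maximal Hilbert transform.

The underlying question is how little integrability forces a Fourier series to converge almost everywhere. Carleson \cite{C} showed that $L^2$ suffices and Hunt \cite{H} that $L^p$ does for $p>1$. Other proofs are due to Fefferman \cite{F} and to Lacey and Thiele \cite{LT}. Larger spaces were found by Sj\"olin \cite{Sj}, Soria \cite{So}, Antonov \cite{An} and Arias de Reyna \cite{Ar}. Lie derived all of these results from the following decomposition. Here $T$ is the Carleson operator linearized by a measurable function $N$, $\PP$ is the family of tiles, and $M$ is the dyadic maximal function; see Section~\ref{s:op}.

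\begin{theorem}[Lie \cite{L1}]
There is a partition $\PP=\bigcup_{n\ge1}\PP_n$, depending only on $N$, such that $T=\sum_nT^{\PP_n}$ and the following hold with constants independent of $n$ and $N$.

\smallskip
{\rm a)} For every nonzero $f\in L^1(\TT)$ there is a partition $\PP_n=\bigcup_{\alpha\in\Z}\PP_n^\alpha$ with
\[
\operatorname{supp}T^{\PP_n^\alpha}\subseteq100\,\{Mf>2^{-\alpha}\},\qquad
\|T^{\PP_n^\alpha}f\|_1\lesssim2^{-\alpha}\,|\{Mf>2^{-\alpha}\}|.
\]
In particular $\|T^{\PP_n}f\|_1\lesssim\|f\|_{L\log L}$.

\smallskip
{\rm b)} $\|T^{\PP_n}f\|_{1,\infty}\lesssim\|f\|_1$.

\smallskip
{\rm c)} There is an absolute $\delta>0$ such that, for $1<p<\infty$ and $p^*=\max\{p,p'\}$,
\[
\|T^{\PP_n}f\|_p\lesssim_p2^{-\delta n/p^*}\|f\|_p.
\]

{\rm d)} For $1<p\le\infty$,
\[
\|Tf\|_{1,\infty}\lesssim_p\|f\|_1\log\frac{e\|f\|_p}{\|f\|_1}.
\]
\end{theorem}

\begin{corollary}
Let $S^*f$ be the supremum of the moduli of the Fourier partial sums of $f$. Then:

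{\rm 1)} {\rm(Carleson--Hunt)} $\|S^*f\|_p\lesssim_p\|f\|_p$ for $1<p<\infty$.

{\rm 2)} {\rm(Sj\"olin)} $\|S^*f\|_1\lesssim\|f\|_{L(\log L)^2}$.

{\rm 3)} {\rm(Arias de Reyna)} $\|S^*f\|_{1,\infty}\lesssim\|f\|_{QA}$.
\end{corollary}

\noindent\textbf{Comment.} In the arXiv version of \cite{L1}, part c) is printed with $p^*=\min\{p,p'\}$. We regard this as a misprint. For $p<2$ the proof given there interpolates between b) and an $L^2$ bound, which yields an exponent proportional to $1/p'$, as stated above. The two forms agree if $\delta$ may depend on $p$. We do not claim a rate of decay that is uniform in $p$; see also Remark 3) in Section~\ref{s:rem}.

\smallskip
The deepest part of the Theorem is c), for which \cite{L1} refers to \cite{L2}. That proof follows Fefferman. The tiles are sorted into antichains and forests of separated trees, the boundary parts of the trees are removed, the forests are split into rows, and the rows are shown to be almost orthogonal. The streamlined versions of Zorin-Kranich \cite{ZK} and of Becker et al.\ \cite{B} keep these steps. The approach of \cite{LT}, and the recent one of Di Plinio \cite{D}, rely instead on a size lemma, that is, on a Bessel-type inequality for many tiles. Part d) also follows from the weak $L^p$ bounds of Di Plinio and Fragkos \cite{DF}, and from the $L\log L$ theorem announced in \cite{O}. These are stronger endpoint results, with much longer proofs, and they do not provide the partition.

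Our proof uses none of these tools. The tiles of $\PP_n$ follow about $2^n$ frequencies, and each frequency is used on a set of density about $2^{-n}$. The triangle inequality therefore bounds $T^{\PP_n}$ as if it had a single frequency. This is Proposition~\ref{p:main}, and it gives a) and b). For c), write $T^{\PP_n}=\sum_kR_k$, where $R_k$ collects the tiles of scale $2^{-k}$. If $|g|\le1$, then
\[
\Big\|\sum_kR_k^*g\Big\|_2^2\le2\,\Big\|\sum_kR_kh_k\Big\|_1,\qquad h_k=\sum_{j\ge k}R_j^*g.
\]
We apply Proposition~\ref{p:main} again, now to the right-hand side. Tested against any one frequency, the functions $h_k$ are small, because they see $g$ essentially only on a set of small density. This gives the decay. Our partition is not the one in \cite{L1}: it comes from a two-case recursion, chosen so that the number of frequencies is $O(2^n)$ with no logarithmic loss.

\section{Discretization of the operator}\label{s:op}

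We use the tiles of \cite{F,L1}. Identify $\TT$ with $[0,1)$ and extend functions on $\TT$ periodically. Convolutions and inner products are taken on $\R$. Fix a real, odd, smooth $\psi$ supported in $\{2<|y|<8\}$ such that, with $\psi_k(y)=2^k\psi(2^ky)$, we have $\sum_{k\ge0}\psi_k(y)=1/y$ for $0<|y|<1$. Put $\psi_k^\xi(y)=e^{i\xi y}\psi_k(y)$. For a measurable $N:\TT\to\R$ let
\[
Tf(x)=\sum_{k\ge0}(\psi_k^{N(x)}*f)(x).
\]

Dyadic intervals $I,J,Q$ are half-open and lie in $[0,1)$. We write $\hat I$ for the parent of $I$, $bI$ for its concentric dilate, and $I_k(x)$ for the dyadic interval of length $2^{-k}$ containing $x$. The dilate of a union of dyadic intervals is the union of their dilates, taken modulo $1$.

A \emph{tile} is a pair $P=(I,m)$ with $m\in\Z$. It stands for the rectangle with time interval $I_P=I$ and frequency interval $[m/|I|,(m+1)/|I|)$. Set
\[
[\xi]_I=\lfloor\xi|I|\rfloor,\qquad \pi(m)=\lfloor m/2\rfloor .
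\]
Then $[\xi]_I=\pi([\xi]_{\hat I})$ and $|\pi(m)-\pi(m')|\le\lceil|m-m'|/2\rceil$. In particular $\pi$ does not increase distances. For $|I|=2^{-k}$ define
\[
E(P)=\{x\in I:[N(x)]_I=m\},\qquad T_Pf(x)=\chi_{E(P)}(x)\,(\psi_k^{N(x)}*f)(x).
\]
For a family $\cP$ of tiles let $T^{\cP}=\sum_{P\in\cP}T_P$, summed in order of increasing $k$. At each scale $k$ exactly one tile $P_k(x)$ has $x\in E(P_k(x))$. Hence $T=T^\PP$.

Let $\cM$ be the Hardy--Littlewood maximal operator on $\R$. We use the following classical facts \cite{St}.
\begin{itemize}
\item $|\{Mf>\lambda\}|\le\|f\|_1/\lambda$, $\|Mf\|_1\lesssim\|f\|_{L\log L}$, and $\cM$ is bounded on $L^2(\R)$.
\item $\cH\varphi=\sup_{a\le b}|\sum_{k=a}^b\psi_k*\varphi|$ is of weak type $(1,1)$ on $\R$, being dominated by the maximal Hilbert transform and $\cM$. For locally integrable $f$ the series $\sum_{k\ge0}\psi_k*f$ converges almost everywhere.
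\end{itemize}
Since $|(\psi_k^\xi-\psi_k)*f|\lesssim2^{-k}|\xi|\,\cM f$, the series defining $Tf$ converges almost everywhere for $f\in L^1(\TT)$.

\section{The proof of the Corollary}

Comparing the Dirichlet kernel with $\sum_k\psi_k^\xi$ gives
\[
S^*f\lesssim\|f\|_1+\sup_\xi\Big|\sum_{k\ge0}\psi_k^\xi*f\Big|.
\]
So the bounds for $T$, being uniform in $N$, pass to $S^*$. Statement 1) follows by summing c) over $n$.

For 2), suppose first that $|f|\le\chi_E$. By a) and c),
\[
\|Tf\|_1\lesssim\sum_n\min\Big\{|E|\log\frac e{|E|},\ 2^{-\delta n/2}|E|^{1/2}\Big\}\lesssim|E|\log^2\frac e{|E|}.
\]
A general $f$ is a sum of functions $f_j$, $j\ge1$, bounded by $f^*(2^{-j})$ and carried by sets of measure $2^{-j}$, where $f^*$ is the decreasing rearrangement. It remains to note that $\sum_jj^22^{-j}f^*(2^{-j})\lesssim\int_0^1f^*(t)\log^2(e/t)\,dt$.

For 3), recall that $\|f\|_{QA}$ is the infimum of
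\[
\sum_{j\ge1}(1+\log j)\,\|f_j\|_1\log\frac{e\|f_j\|_\infty}{\|f_j\|_1}
\]
over all decompositions $f=\sum_jf_j$. Apply d) to each $f_j$ and use Kalton's inequality \cite{K}, $\|\sum_ju_j\|_{1,\infty}\lesssim\sum_j(1+\log j)\|u_j\|_{1,\infty}$. By \cite{Ar}, $QA$ contains Soria's space and Antonov's space $L\log L\log\log\log L$, and hence also $L\log L\log\log L$.

\section{Lists of frequencies; main definitions}

For $n\in\Z$ let
\[
D_n(I)=\{m\in\Z:|E(I,m)|>2^{-n}|I|\}.
\]
This set has at most $2^n$ elements, and it is empty for $n\le0$. As we pass from an interval to its children, we keep a list of the frequencies met in these sets. When the list grows too long, we replace it by the shorter list of level $n-1$.

\begin{definition}[lists and stopping intervals]
For all $n\in\Z$ put $\Lambda_n([0,1))=D_n([0,1))$, and call $[0,1)$ \emph{$n$-stopping}. A smaller interval $I$ is $n$-stopping if $\#\Lambda_n(\hat I)>7\cdot2^n$, and
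\[
\Lambda_n(I)=D_n(I)\cup
\begin{cases}
\pi(\Lambda_{n-1}(\hat I))&\text{if $I$ is $n$-stopping},\\
\pi(\Lambda_n(\hat I))&\text{otherwise}.
\end{cases}
\]
A tile $(I,m)$ with $I\ne[0,1)$ is \emph{$n$-new} if $m\in\Lambda_n(I)\setminus\pi(\Lambda_n(\hat I))$.
\end{definition}

Note that $\Lambda_n(I)=\emptyset$ for $n\le0$. A family of dyadic intervals is \emph{convex} if it contains every dyadic interval lying between two of its members. Its \emph{top}, if there is one, is the member containing all the others.

\begin{lemma}\label{l:list}
{\rm(i)} We have $\Lambda_{n-1}(I)\subseteq\Lambda_n(I)$, $\pi(\Lambda_{n-1}(\hat I))\subseteq\Lambda_n(I)$ and $\#\Lambda_n(I)\le8\cdot2^n$.

{\rm(ii)} Let $\cB$ be a convex family with top $Q$ in which no member other than $Q$ is $n$-stopping. Then the $n$-new tiles with $I_P\in\cB\setminus\{Q\}$ satisfy $\sum_P|I_P|\le2^n|Q|$.

{\rm(iii)} The $n$-stopping intervals contained in a dyadic interval $J$ have total length at most $2|J|$.
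\end{lemma}

\begin{proof}
(i) We use induction on the scale, for all $n$ at once. If the lists at $\hat I$ increase with $n$, then in both cases of the definition
\[
D_n(I)\cup\pi(\Lambda_{n-1}(\hat I))\subseteq\Lambda_n(I)\subseteq D_n(I)\cup\pi(\Lambda_n(\hat I)).
\]
The right inclusion for $n-1$ and the left one for $n$ give $\Lambda_{n-1}(I)\subseteq\Lambda_n(I)$. Also $\#\Lambda_n(I)\le2^n+7\cdot2^n$ if $I$ is not $n$-stopping, while
\begin{equation}\label{e:five}
\#\Lambda_n(I)\le2^n+8\cdot2^{n-1}=5\cdot2^n\quad\text{if $I$ is $n$-stopping.}
\end{equation}

(ii) An $n$-new tile $P=(I,m)$ has $m\in D_n(I)$, so $|I|\le2^n|E(P)|$. It suffices to show that the sets $E(P)$ are disjoint. Suppose $x\in E(I,m)\cap E(I',m')$ for two such tiles with $I\subsetneq I'$. Then $[N(x)]_{I'}\in\Lambda_n(I')$. No stop occurs on the way down to $\hat I$, so $[N(x)]_{\hat I}\in\Lambda_n(\hat I)$. Hence $m\in\pi(\Lambda_n(\hat I))$, a contradiction.

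(iii) Let $Q$ be $n$-stopping, and let $Q'$ range over the maximal $n$-stopping intervals strictly inside $Q$. By \eqref{e:five}, the list grows by more than $2\cdot2^n$ elements between $Q$ and $\hat Q'$. So more than $2\cdot2^n$ of the $n$-new tiles have $Q'\subsetneq I_P\subsetneq Q$. Applying (ii) to the subintervals of $Q$ not contained in any $Q'$, we get $\sum|Q'|\le|Q|/2$. Now iterate.
\end{proof}

\begin{definition}[blocks]
Let $n\ge1$ and $s_n=\lfloor n/5\rfloor$. An \emph{$n$-block} is a finite convex family $\cB$ with a top $Q$, such that no member other than $Q$ is $j$-stopping for any
\begin{equation}\label{e:levels}
j\in\{n,\ n-1,\ n-3,\ n-3-2s_n\}.
\end{equation}
\end{definition}

\section{Discretization of the family of tiles}

\subsection{The decomposition in $n$}
Define
\begin{gather*}
G_n(I)=\{m\in\Z:\dist(m,\Lambda_{n-2s}(I))\le2^s\text{ for some integer }s\ge0\},\\
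\PP_n=\{(I,m):m\in G_n(I)\setminus G_{n-1}(I)\}.
\end{gather*}
The sets $G_n(I)$ increase with $n$, and $G_0(I)=\emptyset$. They exhaust $\Z$ because some $D_j(I)$ is nonempty. So the families $\PP_n$, $n\ge1$, partition $\PP$.

For a family $\cC$ of dyadic intervals write
\[
\PP_n(\cC)=\{P\in\PP_n:I_P\in\cC\},\qquad T_n^{\cC}=T^{\PP_n(\cC)}.
\]
In the next two lemmas $\cB$ is an $n$-block. A scale $k$ is \emph{active} at $x$ if $P_k(x)\in\PP_n(\cB)$. A tile $(I,m)$ is \emph{$r$-near} $\xi$ if $|m-[\xi]_I|\le r$.

\begin{lemma}\label{l:chain}
The active scales at $x$, if any, form an interval of integers $[a,b]$. If $a<b$ and $P_a(x)=(I,m)$, then $\dist(m,\Lambda_n(I))\le1$.
\end{lemma}

\begin{proof}
Let $J,\hat J\in\cB$, $j\in\{n-1,n\}$ and $m\in G_j(\hat J)$. Choose $s\ge0$ and $m'\in\Lambda_{j-2s}(\hat J)$ with $|m-m'|\le2^s$.

If $s=0$, then $\pi(m')\in\Lambda_j(J)$ since $J$ is not $j$-stopping. So $\pi(m)\in G_j(J)$.

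If $s\ge1$, then $|\pi(m)-\pi(m')|\le2^{s-1}$, and $\pi(m')\in\Lambda_{j-1-2(s-1)}(J)$ by Lemma~\ref{l:list}(i). So $\pi(m)\in G_{j-1}(J)\subseteq G_j(J)$.

Thus, within $\cB$, once $P_k(x)$ enters $G_n$ or $G_{n-1}$ it stays there as $k$ grows. This proves the first claim. If $s\ge1$ were possible for $P_a(x)$ with $j=n$, the scale $a+1$ would not be active. This proves the second.
\end{proof}

\begin{lemma}\label{l:density}
Let $s\in\{0,s_n\}$ and $\xi\in\R$. If all tiles of $\cA\subseteq\PP_n(\cB)$ are $2^s$-near $\xi$, then
\[
\Big|\bigcup_{P\in\cA}E(P)\Big|\lesssim8^s\,2^{-n}\,\Big|\bigcup_{P\in\cA}I_P\Big|.
\]
\end{lemma}

\begin{proof}
Partition $\bigcup_{\cA}I_P$ into its maximal dyadic subintervals $J$ that contain no $I_P$ with $P\in\cA$. Fix one $J$. Every $I_P$ that meets $J$ contains $\hat J$. Hence $J\cap\bigcup_{\cA}E(P)$ is covered by the $2^{s+1}+1$ sets $E(\hat J,m)$ with $|m-[\xi]_{\hat J}|\le2^s$. It suffices to show that none of these $m$ lies in $D_j(\hat J)$, where $j=n-3-2s$.

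By maximality, $\hat J\supseteq I'$ for some $(I',m')\in\cA$. By convexity, all intervals from $\hat J$ down to $I'$ lie in $\cB$. Suppose $m\in D_j(\hat J)\subseteq\Lambda_j(\hat J)$. By \eqref{e:levels}, applying $\pi$ repeatedly carries $m$ to an element of $\Lambda_j(I')$. This element is within $2^s$ of $[\xi]_{I'}$, hence within $2^{s+1}$ of $m'$. Since $j=n-1-2(s+1)$, we get $m'\in G_{n-1}(I')$. This contradicts $(I',m')\in\PP_n$.
\end{proof}

\subsection{The decomposition in $\alpha$}\label{s:alpha}
Let $1\le r<\infty$ and $0\ne f\in L^r(\TT)$. For $\alpha\in\Z$ set
\[
\Omega_\alpha=\{M(|f|^r)>2^{-\alpha r}\},\qquad
\cC_\alpha=\{I:I\subseteq17\,\Omega_\alpha,\ I\not\subseteq17\,\Omega_{\alpha-1}\},
\]
and $\PP_n^\alpha=\PP_n(\cC_\alpha)$. The sets $\Omega_\alpha$ increase with $\alpha$, they equal $\TT$ for large $\alpha$, and
\begin{equation}\label{e:omega}
|17\,\Omega_\alpha|\le17\,|\Omega_\alpha|\le17\cdot2^{\alpha r}\|f\|_r^r.
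\end{equation}
So the families $\cC_\alpha$ are convex and partition the dyadic intervals. If $I\in\cC_\alpha$, none of the $17$ dyadic intervals of length $|I|$ that make up $17I$ (modulo $1$) is contained in $\Omega_{\alpha-1}$. Therefore
\begin{equation}\label{e:avg}
\Big(\frac1{|I|}\int_{17I}|f|^r\Big)^{1/r}\lesssim2^{-\alpha}\qquad(I\in\cC_\alpha).
\end{equation}

There is no difficulty with convergence. Almost every $x$ is a density point of $\{y:\lfloor N(y)\rfloor=\lfloor N(x)\rfloor\}$, and then $P_k(x)\in\PP_1$ for all large $k$. Also, the index $\alpha$ of $I_k(x)$ is nonincreasing in $k$, and by \eqref{e:omega} it is eventually constant for almost every $x$. Hence the series for $T^{\PP_n}f$ and $T^{\PP_n^\alpha}f$ converge almost everywhere. Moreover $Tf=\sum_nT^{\PP_n}f$ and $T^{\PP_n}f=\sum_\alpha T^{\PP_n^\alpha}f$, with finitely many nonzero terms at almost every point.

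\begin{lemma}\label{l:glue}
Let $1\le q<\infty$. Suppose $\|T_n^{\cB}f\|_q\le B|Q|^{1/q}$ for every $n$-block $\cB\subseteq\cC_\alpha$, where $Q$ is its top. Then $\|T^{\PP_n^\alpha}f\|_q\lesssim_qB|\Omega_\alpha|^{1/q}$.
\end{lemma}

\begin{proof}
By Fatou's lemma we may replace $\cC_\alpha$ by the finite convex family $\cC$ of its members longer than a given positive number. Let $\cQ$ consist of the maximal members of $\cC$ and the members that are $j$-stopping for some $j$ in \eqref{e:levels}. Assign each $I\in\cC$ to the smallest $Q\in\cQ$ containing it. This splits $\cC$ into $n$-blocks with tops in $\cQ$.

The members of $\cQ$ that lie strictly inside exactly $i$ others are pairwise disjoint. Let $u_i$ be their total length. Lemma~\ref{l:list}(iii) gives $\sum_{l\ge i}u_l\le9u_i$. So these tail sums shrink by a factor $8/9$ at each step, and $u_i\lesssim(8/9)^i|\Omega_\alpha|$. Since $T_n^{\cB}f$ vanishes outside the top of $\cB$, we obtain $\|T_n^{\cC}f\|_q\le B\sum_iu_i^{1/q}\lesssim_qB|\Omega_\alpha|^{1/q}$.
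\end{proof}

\section{The proof of the Theorem}

\subsection{The block estimate}
Fix an $n$-block $\cB$ with top $Q$. For $h$ locally integrable on $\R$ define
\[
R_kh(x)=\begin{cases}(\psi_k^{N(x)}*h)(x)&\text{if $x\in Q$ and $k$ is active at $x$},\\0&\text{otherwise}.\end{cases}
\]
Thus $T_n^{\cB}=\sum_kR_k$, a finite sum.

A \emph{bump on $I$} is a $C^1$ function $\theta$ that vanishes outside $17I$ and satisfies $|\theta|\le|I|^{-1}$ and $|\theta'|\le|I|^{-2}$. If $x\in I$ and $|I|=2^{-k}$, then $\psi_k(x-\cdot)$ and $2^{-k}\psi_k'(x-\cdot)$ are bounded multiples of bumps on $I$.

Given locally integrable functions $h_k$, a frequency $\xi$, and $I\in\cB$ with $|I|=2^{-l}$, put
\[
W_k^\xi=\psi_k*(e^{-i\xi\cdot}h_k),\qquad
V_I^\xi(x)=\max_{b\ge l,\ I_b(x)\in\cB}\Big|\sum_{k=l}^bW_k^\xi(x)\Big|\quad(x\in I).
\]

\begin{proposition}\label{p:main}
Suppose that for every $\xi\in\R$ and every $I\in\cB$, with $|I|=2^{-l}$,
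\begin{enumerate}
\item[\rm(i)] $|\int h_l(y)e^{-i\xi y}\theta(y)\,dy|\le A$ for all bumps $\theta$ on $I$;
\item[\rm(ii)] $|\{x\in I:V_I^\xi(x)>A\}|\le|I|/2$.
\end{enumerate}
Then $\|\sum_kR_kh_k\|_q\lesssim_qA|Q|^{1/q}$ for $1\le q<\infty$.
\end{proposition}

\begin{proof}
\emph{Step 1: one frequency.} By (i), $|(W_k^\xi)'|\lesssim A2^k$ on each member of $\cB$ of length $2^{-k}$. Hence, if $J\in\cB$ and $|J|=2^{-b}\le2^{-a}\le|Q|$,
\begin{equation}\label{e:osc}
\sum_{k=a}^bW_k^\xi\ \text{ varies by $O(A)$ on $J$.}
\end{equation}
Fix $I\in\cB$ with $|I|=2^{-l}$, and let $Z=\{x\in I:V_I^\xi(x)>A\}$. If $I_b(x)\in\cB$ lies in $I$ but not in $Z$, then \eqref{e:osc} gives $|\sum_{k=l}^bW_k^\xi(x)|\le C_0A$, with $C_0$ absolute. Let $J$ range over the maximal members of $\cB$ contained in $Z$. By (ii), $\sum|J|\le|I|/2$. Splitting each sum at the scale of $J$, we get
\[
V_I^\xi\le C_0A+\sum_J\chi_JV_J^\xi.
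\]
Induction on $\nu$ now yields, for all $I\in\cB$,
\begin{equation}\label{e:jn}
|\{x\in I:V_I^\xi(x)>\nu C_0A\}|\le2^{-\nu}|I|\qquad(\nu=0,1,2,\dots).
\end{equation}

\emph{Step 2: summing over the frequencies.} Call a tile a \emph{root} if it is $(Q,m)$ with $m\in\Lambda_n(Q)$, or if it is $n$-new with time interval in $\cB\setminus\{Q\}$. For a root $t=(I_t,m)$ put $\xi_t=m/|I_t|$. By Lemma~\ref{l:list},
\begin{equation}\label{e:roots}
\sum_t|I_t|\le9\cdot2^n|Q|.
\end{equation}
Tracing the lists upward, we see that for $I\in\cB$ each element of $\Lambda_n(I)$ equals $[\xi_t]_I$ for some root $t$ with $I_t\supseteq I$.

Let $F=\sum_kR_kh_k$, and let $[a,b]$ be the active scales at $x$. If $a=b$, then $|F(x)|\lesssim A$ by (i). If $a<b$, Lemma~\ref{l:chain} gives a root $t$ with $I_t\supseteq I_a(x)$ such that $P_a(x)$ is $1$-near $\xi_t$. Then $P_b(x)$ is also $1$-near $\xi_t$, and $|N(x)-\xi_t|\le2^{a+1}$. For $a\le k\le b$ the function
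\[
y\mapsto\psi_k(x-y)\big(e^{i(N(x)-\xi_t)(x-y)}-1\big)
\]
is $O(2^{a-k})$ times a bump on $I_k(x)$. So (i) gives
\[
|R_kh_k(x)-e^{i\xi_tx}W_k^{\xi_t}(x)|\lesssim2^{a-k}A.
\]
Summing in $k$ and using \eqref{e:osc}, we find an absolute $C_1$ such that
\[
|F(x)|\le C_1A+2V_{I_t}^{\xi_t}(y)\qquad\text{for all }y\in I_b(x).
\]
We take $C_1$ large enough to cover the case $a=b$ as well.

Suppose now that $|F(x)|>(C_1+2\nu C_0)A$. Then for some root $t$ the point $x$ lies in $E(P)$, where $P\in\PP_n(\cB)$ is $1$-near $\xi_t$ and $I_P\subseteq\{y\in I_t:V_{I_t}^{\xi_t}(y)>\nu C_0A\}$. Lemma~\ref{l:density} with $s=0$, followed by \eqref{e:jn} and \eqref{e:roots}, gives
\[
|\{|F|>(C_1+2\nu C_0)A\}|\lesssim\sum_t2^{-n}2^{-\nu}|I_t|\lesssim2^{-\nu}|Q|.
\]
Since $F$ vanishes outside $Q$, the proposition follows.
\end{proof}

\subsection{Proof of a)}
Take $h_k=f$ for all $k$. Then $V_I^\xi\le\cH(e^{-i\xi\cdot}f\chi_{17I})$ on $I$. By the weak type of $\cH$, conditions (i) and (ii) hold with $A$ a constant multiple of $\max_{I\in\cB}|I|^{-1}\int_{17I}|f|$. By \eqref{e:avg}, for any $r$ in Section~\ref{s:alpha},
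\begin{equation}\label{e:block}
\|T_n^{\cB}f\|_q\lesssim_q2^{-\alpha}|Q|^{1/q}\qquad(\cB\subseteq\cC_\alpha,\ 1\le q<\infty).
\end{equation}
Lemma~\ref{l:glue} turns this into
\begin{equation}\label{e:layer}
\|T^{\PP_n^\alpha}f\|_q\lesssim_q2^{-\alpha}|\Omega_\alpha|^{1/q}.
\end{equation}
The case $r=q=1$ is the bound in a). The support statement holds because $I_P\subseteq17\,\Omega_\alpha$ for $P\in\PP_n^\alpha$. Summing over $\alpha$ gives $\|T^{\PP_n}f\|_1\lesssim\|Mf\|_1\lesssim\|f\|_{L\log L}$.

\subsection{Proof of b)}
Part b) follows from \eqref{e:layer} with $r=1$, $q=2$ and the next lemma.

\begin{lemma}\label{l:weak}
In the setting of Section~\ref{s:alpha}, let $F=\sum_\alpha F_\alpha$, where $F_\alpha$ vanishes outside $17\,\Omega_\alpha$ and $\|F_\alpha\|_{2r}\le\gamma\,2^{-\alpha}|\Omega_\alpha|^{1/(2r)}$. Then $\|F\|_{r,\infty}\lesssim_r\gamma\|f\|_r$.
\end{lemma}

\begin{proof}
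By \eqref{e:omega}, $\|F_\alpha\|_{2r}\le\gamma(2^{-\alpha}\|f\|_r)^{1/2}$. Given $\lambda>0$, choose $\beta$ with $2^{-\beta}\le\lambda/\gamma<2^{1-\beta}$. The set $17\,\Omega_\beta$ has measure $\lesssim_r(\gamma\|f\|_r/\lambda)^r$. Outside it, $F$ equals $\sum_{\alpha>\beta}F_\alpha$, whose $L^{2r}$ norm is $\lesssim(\gamma\lambda\|f\|_r)^{1/2}$. Chebyshev's inequality gives $|\{|F|>\lambda\}|\lesssim_r(\gamma\|f\|_r/\lambda)^r$.
\end{proof}

\subsection{Proof of c)}
The decay comes from the following estimate.

\begin{proposition}\label{p:decay}
If $\cB$ is an $n$-block with top $Q$, then
\[
\|T_n^{\cB}f\|_1\lesssim2^{-n/10}\,|Q|^{1/2}\,\|f\|_{L^2(17Q)}.
\]
\end{proposition}

We need two lemmas. The first is standard; compare \cite{DR}.

\begin{lemma}\label{l:fourier}
If $\mu_j\in L^1(\R)$ and $|\hat\mu_j(\eta)|\lesssim\min\{2^{-j}|\eta|,2^j/|\eta|\}$, then the operator $\varphi\mapsto\sup_{c\le d}|\sum_{j=c}^d\mu_j*\varphi|$ is bounded on $L^2(\R)$.
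\end{lemma}

\begin{proof}
We may assume that only finitely many $\mu_j$ are nonzero. The function $u=\sum_j\mu_j*\varphi$ has $\|u\|_2\lesssim\|\varphi\|_2$. Let $\phi_d=2^{d-1}\chi_{[-2^{-d},2^{-d}]}$ and $v_d=\sum_{j\le d}\mu_j*\varphi-\phi_d*u$. Then
\[
|\hat v_d|=\Big|(1-\hat\phi_d)\sum_{j\le d}\hat\mu_j-\hat\phi_d\sum_{j>d}\hat\mu_j\Big|\,|\hat\varphi|\lesssim\min\{2^{-d}|\eta|,2^d/|\eta|\}\,|\hat\varphi|.
\]
So $\sum_d\|v_d\|_2^2\lesssim\|\varphi\|_2^2$. The supremum is at most $2\cM u+2(\sum_d|v_d|^2)^{1/2}$.
\end{proof}

The second says that the block operator is small on inputs oscillating at one frequency. Put $\varepsilon=2^{-n/5}$.

\begin{lemma}\label{l:small}
Let $I$ be any dyadic interval, $|I|=2^{-l}$, and let $\xi\in\R$. Let $F_j$, $j\ge l$, be $C^1$ functions vanishing outside $17I$, and suppose that
\[
|F_j|+2^{-j}|F_j'|\le\Phi\quad(j\ge l),\qquad\Big|\sum_{j=c}^d\psi_j*F_j\Big|\le\Phi\quad(l\le c\le d).
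\]
Then $\|\sum_{j\ge l}R_j(e^{i\xi\cdot}F_j)\|_1\lesssim\varepsilon\,|I|^{1/2}\|\Phi\|_2$.
\end{lemma}

\begin{proof}
The sum vanishes outside $33I$. Fix $x\in33I\cap Q$ and put $\eta=N(x)-\xi$, $\sigma_j=2^{-j}|\eta|$. The modulus of the sum at $x$ is $|\sum_j\psi_j^\eta*F_j(x)|$, where $j$ runs over the active scales with $j\ge l$. The inequality $|e^{i\eta y}-1|\le|\eta y|$ and one integration by parts give, respectively,
\begin{align*}
|\psi_j^\eta*F_j(x)-\psi_j*F_j(x)|&\lesssim\sigma_j\,\cM\Phi(x)&&\text{if }\sigma_j\le1,\\
|\psi_j^\eta*F_j(x)|&\lesssim\sigma_j^{-1}\,\cM\Phi(x)&&\text{if }\sigma_j>1.
\end{align*}
By Lemma~\ref{l:chain}, the scales of the first kind form an interval, so their terms $\psi_j*F_j(x)$ add up to at most $\Phi(x)$ in modulus. The remaining bounds are geometric series. Thus the sum is $O(\cM\Phi(x))$ for almost every $x$.

Let $s=s_n$. Let $X$ be the union of the sets $E(P)$ over the tiles $P\in\PP_n(\cB)$ that are $2^s$-near $\xi$ and have $I_P\subseteq33I$. If $x\notin X$, every active $j\ge l$ has $\sigma_j>2^s$, and the sum is $O(2^{-s}\cM\Phi(x))$. By Lemma~\ref{l:density}, $|X|\lesssim8^s2^{-n}|I|\le\varepsilon^2|I|$. Since $2^{-s}\le2\varepsilon$, the Cauchy--Schwarz inequality gives
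\[
\int_{33I}(2^{-s}+\chi_X)\,\cM\Phi\lesssim\varepsilon\,|I|^{1/2}\|\Phi\|_2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:decay}]
We have $T_n^{\cB}f=\sum_kR_k(f\chi_{17Q})$. By duality it suffices to prove $\|\sum_kR_k^*g\|_2^2\lesssim\varepsilon|Q|$ for $|g|\le\chi_Q$, with adjoints taken in $L^2(\R)$. Put $h_k=\sum_{j\ge k}R_j^*g$. Expanding the square,
\[
\Big\|\sum_kR_k^*g\Big\|_2^2\le2\operatorname{Re}\sum_k\langle h_k,R_k^*g\rangle\le2\,\Big\|\sum_kR_kh_k\Big\|_1.
\]
So it is enough to check the hypotheses of Proposition~\ref{p:main} with $A=O(\varepsilon)$. Fix $\xi$ and an arbitrary dyadic interval $I$, with $|I|=2^{-l}$.

\emph{Condition} (i). Let $\theta$ be a bump on $I$. Since $\psi$ has mean zero, $|\psi_j*\theta|\lesssim2^{2l-j}$. So Lemma~\ref{l:small} applies with $F_j=\bar\theta$ and $\Phi=C|I|^{-1}\chi_{33I}$, and gives
\begin{equation}\label{e:bump}
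\Big|\int h_l\,e^{-i\xi\cdot}\theta\Big|=\Big|\Big\langle g,\sum_{j\ge l}R_j(e^{i\xi\cdot}\bar\theta)\Big\rangle\Big|\lesssim\varepsilon.
\end{equation}

\emph{Condition} (ii). Let $W=\sum_{k\ge l}W_k^\xi$, a finite sum, and let $\varphi\in L^2$ vanish outside $I$. Since $\psi$ is real and odd,
\[
\langle W,\varphi\rangle=-\Big\langle g,\sum_{j\ge l}R_j(e^{i\xi\cdot}F_j)\Big\rangle,\qquad F_j=\sum_{k=l}^j\psi_k*\varphi.
\]
We have $2^{-j}|F_j'|\lesssim\cM\varphi$. Also $|\hat\psi(\eta)|\lesssim\min\{|\eta|,1/|\eta|\}$, so Lemma~\ref{l:fourier} applies both to $\mu_j=\psi_j$ and to $\mu_j=\psi_j*\sum_{k=l}^j\psi_k$, for $j\ge l$. Hence the hypotheses of Lemma~\ref{l:small} hold for some $\Phi$ with $\|\Phi\|_2\lesssim\|\varphi\|_2$. We conclude that
\begin{equation}\label{e:W}
\|W\|_{L^2(I)}\lesssim\varepsilon\,|I|^{1/2}.
\end{equation}

It remains to pass from $W$ to its partial sums. The primitive $\Psi$ of $\psi$ is supported in $[-8,8]$, and $W_k^\xi$ is the derivative of $\Psi(2^k\cdot)*(e^{-i\xi\cdot}h_k)$. Estimate \eqref{e:bump} holds for all dyadic intervals. It shows that on $[0,1]$ this last function is $O(\varepsilon2^{-k})$, and that $|(W_k^\xi)'|\lesssim\varepsilon2^k$.

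Let $x\in I$, $b\ge l$ and $J=I_b(x)$. For $k\le b$, the average of $W_k^\xi$ over $J$ is $W_k^\xi(x)+O(\varepsilon2^{k-b})$. For $k>b$, it is $O(\varepsilon2^{b-k})$. Therefore
\[
\sum_{k=l}^bW_k^\xi(x)=\frac1{|J|}\int_JW+O(\varepsilon).
\]
For $I\in\cB$ this gives $V_I^\xi\le M(W\chi_I)+O(\varepsilon)$. Now (ii) follows from \eqref{e:W} and the weak type of $M$.
\end{proof}

We can now prove c). Use Section~\ref{s:alpha} with an exponent $r\ge2$, and let $\cB\subseteq\cC_\alpha$ be an $n$-block with top $Q$. Proposition~\ref{p:decay} and \eqref{e:avg} give $\|T_n^{\cB}f\|_1\lesssim2^{-n/10}2^{-\alpha}|Q|$. Combining this with \eqref{e:block} for $q=4r-1$,
\[
\int|T_n^{\cB}f|^{2r}\le\Big(\int|T_n^{\cB}f|\Big)^{1/2}\Big(\int|T_n^{\cB}f|^{4r-1}\Big)^{1/2}\lesssim_r2^{-n/20}\,2^{-2r\alpha}|Q|.
\]
Lemmas~\ref{l:glue} and~\ref{l:weak} then yield
\[
\|T^{\PP_n}f\|_{r,\infty}\lesssim_r2^{-n/(40r)}\|f\|_r.
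\]
Given $1<p<\infty$, take $r=2p$ and interpolate with b) by Marcinkiewicz's theorem. The $L^r$ bound enters with the power $(1-1/p)/(1-1/r)\ge1/p'$. So the norm of $T^{\PP_n}$ on $L^p$ is $\lesssim_p2^{-n/(80pp')}$. Since $pp'=p+p'\le2p^*$, part c) holds with $\delta=1/160$.

\subsection{Proof of d)}
Since $\|f\|_2\le\|f\|_\infty$, we may assume $p<\infty$. Let $K\ge1$ be an integer and take $r=1$. By \eqref{e:layer}, Lemma~\ref{l:weak} applies to $F_\alpha=\sum_{n\le K}T^{\PP_n^\alpha}f$ with $\gamma=O(K)$. Using c) for $n>K$, we get
\[
\|Tf\|_{1,\infty}\lesssim\Big\|\sum_{n\le K}T^{\PP_n}f\Big\|_{1,\infty}+\sum_{n>K}\|T^{\PP_n}f\|_p\lesssim_pK\|f\|_1+2^{-\delta K/p^*}\|f\|_p.
\]
The choice $K=\lceil(p^*/\delta)\log_2(e\|f\|_p/\|f\|_1)\rceil$ completes the proof of the Theorem. \qed

\section{Remarks}\label{s:rem}

1) Several ingredients are borrowed. The tiles, their selection by density, the disjointness in Lemma~\ref{l:list}(ii), the covering in Lemma~\ref{l:density} and the freezing of the frequency in Step~2 come from Fefferman \cite{F}. Restarting the selection on a sparse family of intervals is Lie's idea \cite{L2}, simplified in \cite{ZK}. The decomposition in $\alpha$, and the derivation of d) and of the Corollary, follow \cite{L1} with small changes. Emptying a list when it is full is a familiar rule in paging algorithms. Step~1 is the John--Nirenberg iteration, and the end of the proof of Proposition~\ref{p:decay} is a form of Cotlar's inequality. Exponential bounds for trees, viewed as maximal truncations, also appear in \cite{D}.

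Expanding $\|T^*g\|_2^2$ and using its symmetry goes back to Kolmogorov, Seliverstov and Plessner \cite[Ch.~XIII]{Z}. Expansions ordered by scale are used for antichains in \cite{F} and for the size lemma in \cite{LT}. Two steps we have not found in the literature. One is to reset the list of level $n$ to that of level $n-1$. The other is to estimate the whole expansion by feeding the functions $h_k$ back into the bound that has no decay.

\smallskip
2) The short argument has a price in the value of $\delta$, which we have not tried to optimize. On $L^2$, the forest method gives the rate $n^22^{-n/2}$ for the partition of \cite{L1}. The Theorem only asks for some geometric rate.

\smallskip
3) A rate in c) that is independent of $p$ would go beyond the conclusions of \cite{L1}. Let $f=\chi_E$. By a), the integral of $|T^{\PP_n}f|$ outside a fixed set of measure $1/4$ is $O(|E|)$ for every $n$. Summing as in the proof of d), such a rate would bound the median of $|Tf|$ by $|E|\,(C_p+\frac C{p'}\log\frac1{|E|})$ for every $p>1$, with $C$ absolute. This is $o(|E|\log\frac1{|E|})$ as $|E|\to0$, which is better than d).

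\end{document}
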